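\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\renewcommand{\O}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\yb}{\bar y}
\newcommand{\ub}{\bar u}
\newcommand{\pb}{\bar p}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Finite switching and strict complementarity for semilinear elliptic control problems with analytic data}
\author{Claude}
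\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}\quad
This paper deals with the shape of the active set in box-constrained control problems for semilinear elliptic equations. Superconvergence results for such problems commonly rest on a structural assumption on the unknown active set, and several convergence results for Newton type methods rest on strict complementarity. We derive both properties from analyticity of the data. The results hold for every stationary control, without second order, transversality or genericity conditions. For Neumann control in an arbitrary polygon the control is piecewise analytic and has finitely many switching points. For distributed control in any dimension, and for Neumann control on a face of a polyhedron, each level set of the adjoint state is either the whole domain or face, or a rectifiable set with locally finite Minkowski content in codimension one. These conclusions fail for data of class $C^\infty$.

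\medskip
\noindent\textbf{AMS subject classification}\quad 49N60; 49K20, 35B60, 35R35, 49M25, 65N30

\section{Introduction}
We investigate the active set of the Neumann boundary control problem
\begin{gather}
\min\ \frac12\|y-y_d\|^2_{L^2(\O)}+\frac{\nu}{2}\|u\|^2_{L^2(\G)},\label{cost}\\
-\Delta y+d(x,y)=0\quad\text{in }\O,\qquad \partial_\nn y=u\quad\text{on }\G,\\
u_a\le u\le u_b\quad\text{a.e. on }\G.\label{box}
\end{gather}
We refer to \eqref{cost}--\eqref{box} as (P). We also treat the distributed problem (D), in which the control is defined, constrained and penalized on $\O$ and the state equation reads
\begin{equation}
-\Delta y+d(x,y)=u\quad\text{in }\O,\qquad y=0\quad\text{on }\G.
\end{equation}
The hypotheses on the data are listed in Assumption~\ref{ass}.

A point is called active for a control $\ub$ if $\ub$ equals $u_a$ or $u_b$ there, and inactive otherwise. For a mesh of size $h$, let $K_1$ be the union of the elements that contain points of both kinds. Pfefferer and Krumbiegel \cite{PK} discretize (P) in a polygon and obtain the error bound $ch^2|\ln h|^{3/2}$ for a postprocessed control under the assumption
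\begin{equation}\label{struct}
\meas(K_1)\le ch.
\end{equation}
A condition of this type has accompanied the postprocessing approach since its introduction by Meyer and R\"osch \cite{MR}. It appears in Apel, R\"osch and Winkler \cite{ARW} for nonconvex domains, in Mateos and R\"osch \cite{MaR} and Apel, Pfefferer and R\"osch \cite{APR} for Neumann control, and in Droniou, Nataraj and Shylaja \cite{DNS} for nonconforming schemes. The $hp$-method of Wachsmuth and Wurst \cite{WW} refines towards the switching points, which presupposes that there are finitely many. A related hypothesis is strict complementarity,
\begin{equation}\label{strict}
\meas\{x:\ \ub(x)\in\{u_a,u_b\},\ \pb(x)+\nu\ub(x)=0\}=0,
\end{equation}
where $\pb$ is the adjoint state. It is used, for instance, in the analysis of the SQP method by Casas and Mateos \cite{CM}. All of these are conditions on the unknown solution. We are not aware of an earlier result that deduces them from a regularity property of the data.

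We will show that analyticity of $y_d$ and $d$ is such a property. For every stationary control the following holds.
\begin{itemize}
\item For (P) in any polygon, the control is piecewise analytic and has finitely many switching points, so that \eqref{struct} is valid. The data need only be piecewise analytic near $\G$.
\item For (D) in any dimension, \eqref{struct} is valid if $u_a,u_b\ne0$. For arbitrary bounds it is valid on compact subsets of $\O$. For (P) in a polyhedron it is valid on compact subsets of the open faces.
\item For analytic data, \eqref{strict} is valid in all these cases unless $\pb$ is identically $-\nu u_a$ or $-\nu u_b$ on a whole side or face or, for (D), on all of $\O$.
\end{itemize}

The difficulty is that the optimality system is not analytic even when the data are. The control has kinks, so the adjoint state has limited smoothness exactly on the set that we want to describe. In (P) the classical unique continuation theorems do not apply either. At an accumulation point of switching points only the trace of one unknown becomes constant to infinite order, while the state and the data need not be small. We extend the solution in the logarithm of the distance to this point to complex values by solving a wave equation. The extension is not holomorphic, but its $\bar\partial$-derivative is bounded by the trace that we want to show to vanish. This is enough for a Phragm\'en--Lindel\"of argument. A second argument converts a finite order of vanishing into a covering estimate and needs no higher differentiability of $\pb$.

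Let us name the related results and the ideas that we borrow. Finiteness theorems in the same spirit are due to Sussmann \cite{Su} for piecewise analytic ordinary differential equations and to Lewy \cite{Le72} for the planar Signorini problem. Continuing solutions of elliptic equations by means of hyperbolic ones goes back to Lewy \cite{Le29}, and for extensions with small $\bar\partial$-derivative we refer to Dyn'kin \cite{Dy}. The Phragm\'en--Lindel\"of principle in a logarithmic variable is the basis of Ilyashenko's quasianalytic classes \cite{Il}, which Kaiser \cite{Ka} applied to harmonic functions at corners. Since the map $\ub\mapsto\pb|_\G$ gains three derivatives, our uniqueness theorem is related to that of Garc\'ia-Ferrero and R\"uland \cite{GR} for higher order fractional Schr\"odinger equations. Polynomial approximation is a standard tool for nodal sets, see Hardt and Simon \cite{HS}, Han \cite{Ha}, Naber and Valtorta \cite{NV} and Huang and Jiang \cite{HJ}. Sets that meet a cone at a bounded number of scales occur in Martikainen and Orponen \cite{MO}.

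We proceed in the following order. Section 2 contains the optimality system and its form in logarithmic polar coordinates. The complex extension and the unique continuation theorem are given in Section 3. In Section 4 we derive local estimates for the level sets of the adjoint state, from which the main results follow in Section 5. Two examples in Section 6 show that arbitrarily degenerate contact with the bounds occurs and that smooth data are not sufficient.

The letter $c$ stands for positive constants that may depend on the data and on the stationary control, but not on $h$ or on the scale under consideration.

\section{Optimality conditions and local regularity for (P) and (D)}
In (P), the domain $\O\subset\R^n$ is a bounded polygon ($n=2$) or polyhedron ($n=3$) with Lipschitz boundary $\G$ and outer normal $\nn$. A \emph{face} is a connected component of the set of points near which $\G$ is flat. Faces are thus relatively open, and for $n=2$ they are the sides without the corners. In (D), $\O\subset\R^n$ is a bounded Lipschitz domain and $n\ge2$ is arbitrary.

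\begin{assumption}\label{ass}
\begin{enumerate}[({A}1)]
\item We have $y_d\in L^\infty(\O)$, $\nu>0$ and $-\infty<u_a<u_b<\infty$.
\item The function $d$ is measurable in $x$ and of class $C^2$ in $y$. The functions $d$, $d_y$, $d_{yy}$ are bounded on bounded subsets of $\O\times\R$, and $d_y\ge0$. For (P), $d_y$ has a positive lower bound on $E_\O\times\R$ for some $E_\O\subset\O$ of positive measure.
\item For (D), $y_d$ and $d$ are real analytic in $\O$ and $\O\times\R$. For (P), there is an open set $O\supset\G$ in $\R^n$ such that, for $x\in\O\cap O$, they coincide with real analytic functions on $O$ and $O\times\R$.
\end{enumerate}
\end{assumption}
For (P) with $n=2$ we will also use the following weaker form of (A3). It admits, for example, a desired state that is piecewise constant on polygons.
\begin{enumerate}
\item[(A3$'$)] \emph{$\O$ is partitioned into finitely many polygons $\O_i$, and there are open sets $O_i\supset\G\cap\bar\O_i$ such that, for $x\in\O_i\cap O_i$, the functions $y_d$ and $d$ coincide with real analytic functions on $O_i$ and $O_i\times\R$.}
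\end{enumerate}

A control $\ub$ is \emph{stationary} if its state $\yb$ and the solution $\pb$ of
\begin{equation}\label{adjoint}
-\Delta\pb+d_y(x,\yb)\pb=\yb-y_d\quad\text{in }\O,
\end{equation}
with $\partial_\nn\pb=0$ on $\G$ for (P) and $\pb=0$ on $\G$ for (D), satisfy
\begin{equation}\label{proj}
\ub=\Phi(\pb),\qquad \Phi(p):=\max\bigl(u_a,\min(u_b,-p/\nu)\bigr).
\end{equation}
Every local solution is stationary, see \cite[Chapter 4]{Tr}. The functions $\yb$ and $\pb$ are H\"older continuous on $\bar\O$ with some exponent $\alpha\in(0,1)$, see \cite{Ni} and \cite[Chapter 8]{GT}. From now on a stationary control is fixed. The function $\Phi$ is piecewise affine with Lipschitz constant $1/\nu$, and the set in \eqref{strict} is the union of the level sets $\{\pb=-\nu u_a\}$ and $\{\pb=-\nu u_b\}$ in the control region.

In the rest of this section and in Section 3 we consider (P) near a point $x_0\in\G$. If $n=2$, this point is arbitrary and (A3$'$) suffices. If $n=3$, it belongs to a face. Near $x_0$ the domain consists of the points $x_0+r\theta$ with $\theta\in\Theta$. For $n=2$, $\Theta$ is an arc of the unit circle, which we identify with $(0,\omega)$. For $n=3$ it is a hemisphere. We put
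\[
\ell(x)=\yb(x_0)\quad(n=2),\qquad \ell(x)=\yb(x_0)+\ub(x_0)\,\nn\cdot(x-x_0)\quad(n=3)
\]
and define, with $x=x_0+e^{-s}\theta$ and $s$ large,
\[
U(s,\theta)=(U_1,U_2)=\bigl(\yb(x)-\ell(x),\ \pb(x)-\pb(x_0)\bigr),\qquad
g(s,\theta)=\ub(x)-\partial_\nn\ell\quad(\theta\in\partial\Theta).
\]
Let $b=(n-2)/2$ and $\Lambda=(b^2-\Delta_\Theta)^{1/2}$, where $\Delta_\Theta$ is the Neumann Laplacian on $\Theta$. We denote by $\HH^\sigma$ the scale of complex Hilbert spaces with norms $\|(1+\Lambda)^\sigma\cdot\|_{L^2(\Theta)}$. Recall that $\HH^\sigma=H^\sigma(\Theta)$ for $0\le\sigma<3/2$. Let $\gamma:\HH^1\to L^2(\partial\Theta)$ be the trace operator and $\gamma^*:L^2(\partial\Theta)\to\HH^{-1}$ its adjoint. Since $r^2\Delta=(\partial_s-b)^2-b^2+\Delta_\Theta$, the weak form of the state and adjoint equations is
\begin{equation}\label{cyl}
(\partial_s-b)^2U-\Lambda^2U=f(s):=e^{-2s}F(e^{-s},\cdot,U)-e^{-s}(\gamma^*g,0).
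\end{equation}
Here
\[
F(r,\theta,U)=\bigl(d(x,y),\ d_y(x,y)p-y+y_d(x)\bigr)
\]
with $x=x_0+r\theta$, $y=\ell(x)+U_1$ and $p=\pb(x_0)+U_2$. By our assumptions there is a $\rho>0$ such that $F$ extends holomorphically in $(r,U)$ to the complex set $|r|,|U|<2\rho$, with a bound independent of $\theta$. For $n=3$ the extension is also smooth in $\theta\in\bar\Theta$.

\begin{lemma}\label{reg}
For $s_0$ large enough, $U$ and $\partial_sU_2$ are of class $C^1$ on $[s_0,\infty)\times\bar\Theta$, and
\begin{equation}\label{decay}
\|U(s)\|_{C^{1,1/2}(\bar\Theta)}+\|\partial_sU(s)\|_{C^{0,1/2}(\bar\Theta)}\le ce^{-\alpha s}.
\end{equation}
As a function of $s$,
\begin{equation}\label{Ureg}
U\in C(\HH^1\times\HH^2)\cap C^1(\HH^0\times\HH^1)\cap C^2(\HH^{-1}\times\HH^0).
\end{equation}
\end{lemma}
\begin{proof}
H\"older continuity gives $|U|\le ce^{-\alpha s}$. We use the local $W^{2,q}$-estimate for the Neumann problem, cf.\ \cite[Chapter 2]{Gr}, with $q=2n$ on the cylinders $(s-1,s+1)\times\Theta$, whose lateral boundary is smooth. The function $U_2$ has zero Neumann data and a right hand side of order $e^{-2s}$. Hence its $C^{1,1/2}$-norm on a shorter cylinder is at most $ce^{-\alpha s}$. By \eqref{proj}, the Neumann datum $e^{-s}g$ of $U_1$ then has a Lipschitz norm of order $e^{-s}$, and the same bound follows for $U_1$. This proves \eqref{decay}. The right hand side for $U_2$ is now Lipschitz continuous in $s$, uniformly in $\theta$. Applying the estimate to difference quotients in $s$ shows that $\partial_sU_2$ is of class $C^{1,1/2}$. The two remaining inclusions in \eqref{Ureg}, namely $\partial_s^2U_1\in C(\HH^{-1})$ and $\Lambda^2U_2\in C(\HH^0)$, are read off from \eqref{cyl}.
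\end{proof}

\section{Complex extension and unique continuation for (P)}
We write $\zeta=s+it$ and $\DD=\partial_s+i\partial_t=2\bar\partial$, and we work in the regions
\[
R(s_0)=\{s+it:\ s>s_0,\ |t|<s^3\},\qquad s_0\ge2.
\]
The first lemma extends the trace of the adjoint state to such a region. Its essential feature is that the right hand side of \eqref{dbar} involves $v$ only at the same value of $s$.

\begin{lemma}\label{ext}
Let $a_0,a_1:\partial\Theta\to\R$ be given, with $a_0=a_1=0$ if $n=3$, and put
\[
v(s)=g(s)-a_0-a_1\gamma U_2(s).
\]
Then there are $s_0\ge 2$ and a bounded continuous function $z:\overline{R(s_0)}\to L^2(\partial\Theta)$ with $z(s)=\gamma U_2(s)$ for real $s$ and the following property. For every $\varphi$ in the unit ball of $L^2(\partial\Theta)$, the distribution $\DD(z,\varphi)_{L^2(\partial\Theta)}$ is a function on $R(s_0)$, and
\begin{equation}\label{dbar}
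\bigl|\DD(z,\varphi)_{L^2(\partial\Theta)}(s+it)\bigr|\le cs^3e^{-s}\|v(s)\|_{L^2(\partial\Theta)}\quad\text{a.e.}
\end{equation}
\end{lemma}
\begin{proof}
We keep the analytic part of the right hand side of \eqref{cyl},
\[
\NN(\zeta,W)=e^{-2\zeta}F(e^{-\zeta},\cdot,W)-e^{-\zeta}\bigl(\gamma^*(a_0+a_1\gamma W_2),0\bigr),
\]
so that
\begin{equation}\label{defect}
f(s)-\NN(s,U(s))=-e^{-s}(\gamma^*v(s),0).
\end{equation}
On vertical lines, $(\partial_\zeta-b)^2W-\Lambda^2W=\NN(\zeta,W)$ is a wave equation. Accordingly we introduce
\begin{gather*}
C(t)=e^{ibt}\cos(t\Lambda),\qquad S(t)=e^{ibt}\frac{\sin(t\Lambda)}{\Lambda},\\
(IG)(s+it)=\int_0^tS(t-\tau)G(s+i\tau)\,d\tau .
\end{gather*}
For every $\sigma$, the norm of $C(t)$ on $\HH^\sigma$ is at most $1$, and the norm of $S(t):\HH^{\sigma-1}\to\HH^\sigma$ is at most $1+|t|$. With $V=(\partial_s-b)U$ we define
\[
W^0(s+it)=C(t)U(s)+iS(t)V(s),\qquad W^{k+1}=W^0-I\NN(\cdot,W^k).
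\]
All iterates coincide with $U$ for $t=0$.

\emph{Step 1: convergence.} Let $\sigma=1$ for $n=2$ and $\sigma=5/4$ for $n=3$. The space $X=\HH^\sigma\times\HH^\sigma$ is embedded in $C(\bar\Theta)^2$. We choose $\rho'>0$ such that $\|W\|_X\le\rho'$ implies $|W|\le\rho$, and we set $\|W\|_s=\sup_{|t|\le s^3}\|W(s+it)\|_X$. We claim that for large $s$ and for continuous $W,\tilde W$ with $\|W\|_s,\|\tilde W\|_s\le\rho'$
\begin{equation}\label{contr}
\|I\NN(\cdot,W)\|_s\le cs^6e^{-s},\qquad
\|I\NN(\cdot,W)-I\NN(\cdot,\tilde W)\|_s\le cs^6e^{-s}\|W-\tilde W\|_s .
\end{equation}
The map $W\mapsto F(e^{-\zeta},\cdot,W)$ is bounded and Lipschitz continuous from the $\rho'$-ball of $X$ into $L^2(\Theta)^2$ if $n=2$, and by the chain rule into $H^1(\Theta)^2$ if $n=3$. In both cases this space is embedded in $(\HH^{\sigma-1})^2$, so the bound for $S$ takes care of the term with $F$. The boundary term is present only for $n=2$, where $b=0$. If $q$ is a continuous source placed at the endpoint $\theta=0$, then even reflection and d'Alembert's formula give, for $t\ge0$,
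\[
\int_0^tS(t-\tau)\bigl[q(\tau)\delta_0\bigr]\,d\tau\;(\theta)=\sum_{j\in\mathbb Z}\int_0^{(t-|\theta-2j\omega|)_+}q(\tau)\,d\tau .
\]
At most $c(1+t)$ terms are nonzero. The sum is continuous in $t$ with values in $H^1(0,\omega)$, and its norm there is at most $c(1+t)^2\sup|q|$. The other endpoint and negative $t$ are treated in the same way, and \eqref{contr} follows.

By Lemma~\ref{reg} and interpolation between H\"older spaces, $W^0$ is continuous with values in $X$, and $\|W^0\|_s\le cs^3e^{-\alpha s}$. For $s_0$ large, the iterates therefore stay in the $\rho'$-ball of $X$, are continuous, and converge uniformly on $\overline{R(s_0)}$ to a function $W$. We put $z=\gamma W_2$.

\emph{Step 2: the derivative.} We use the weaker spaces $Y=\HH^0\times\HH^1$ and $Y_-=\HH^{-1}\times\HH^0$. By \eqref{Ureg}, $W^0$ is of class $C^1$ with values in $Y$. From
\[
C'=ibC-\Lambda^2S,\quad S'=ibS+C,\quad U'=V+bU,\quad V'=bV+\Lambda^2U+f
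\]
we obtain $\DD W^0=iS(t)f(s)$. If $G$ is of class $C^1$ with values in $Y_-$, the formula $IG=\int_0^tS(\tau)G(s+i(t-\tau))\,d\tau$ shows that $IG$ is of class $C^1$ with values in $Y$, and that
\[
\DD IG=iS(t)G(s)+I\DD G .
\]
Suppose that $W^k$ is of class $C^1$ with values in $Y$. It is also continuous with values in $C(\bar\Theta)^2$. Hence $\NN(\cdot,W^k)$ is of class $C^1$ with values in $Y_-$. Since $\NN$ is holomorphic in both arguments, we have $\DD[\NN(\cdot,W^k)]=L_k\DD W^k$, where
\[
L_kZ=e^{-2\zeta}F_U(e^{-\zeta},\cdot,W^k)Z-e^{-\zeta}\bigl(\gamma^*(a_1\gamma Z_2),0\bigr),\qquad \|L_k\|_{Y\to Y_-}\le ce^{-s}.
\]
Thus $W^{k+1}$ is again of class $C^1$ with values in $Y$, and \eqref{defect} yields
\[
\DD W^{k+1}=-ie^{-s}S(t)(\gamma^*v(s),0)-I\bigl(L_k\DD W^k\bigr).
\]
For $s_0$ large, the numbers $\delta_k(s)=\sup_{|t|<s^3}\|\DD W^k(s+it)\|_Y$ consequently satisfy
\[
\delta_0(s)\le cs^3e^{-s},\qquad \delta_{k+1}(s)\le cs^3e^{-s}\|v(s)\|_{L^2(\partial\Theta)}+\tfrac12\delta_k(s).
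\]
It follows that $\delta_k(s)\le cs^3e^{-s}(\|v(s)\|_{L^2(\partial\Theta)}+2^{-k})$. The second component of $Y$ is $\HH^1$, on which $\gamma$ is bounded, so the same bound holds for $\DD(\gamma W_2^k,\varphi)$. Letting $k\to\infty$ in the sense of distributions gives \eqref{dbar}.
\end{proof}

Next we show that an inequality of this kind excludes superexponential decay.

\begin{lemma}\label{PL}
Let $H$ be a complex Hilbert space, and let $z:\overline{R(s_0)}\to H$ be bounded and continuous. Suppose that for every $\varphi$ in the unit ball of $H$ the distribution $\DD(z,\varphi)_H$ is a function with
\[
|\DD(z,\varphi)_H(s+it)|\le ce^{-s/2}\|z(s)\|_H\quad\text{a.e.}
\]
If $\|z(s)\|_H=O(e^{-ks})$ as $s\to\infty$ for every $k$, then $z(s)=0$ for all large real $s$.
\end{lemma}
\begin{proof}
Let $\psi(\zeta)=\zeta-\sqrt\zeta$. From $\re\sqrt\zeta=((|\zeta|+s)/2)^{1/2}$ we obtain, for $s\ge2$,
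\begin{equation}\label{weight}
\re\psi(s+it)\le\psi(s),\qquad \re\psi(s\pm is^3)\le0<\psi(s).
\end{equation}
Let $B=\sup\|z\|_H$. For $s_1\ge s_0$, $\tau>0$ and $\|\varphi\|_H\le1$ we put
\[
G(\zeta)=e^{\tau(\psi(\zeta)-\psi(s_1))}(z(\zeta),\varphi)_H,\qquad
M=\sup_{s\ge s_1}e^{\tau(\psi(s)-\psi(s_1))}\|z(s)\|_H .
\]
The decay assumption gives $M<\infty$. By \eqref{weight}, we have $|G|\le B$ on the boundary of $R=R(s_1)$ and $|\bar\partial G|\le ce^{-s/2}M$ in $R$. The Cauchy transform
\[
T(\zeta)=\frac1\pi\int_R\frac{\bar\partial G(\zeta')}{\zeta-\zeta'}\,ds'dt'
\]
is continuous and satisfies $|T|\le2\|\bar\partial G\|_{L^\infty(R)}+\|\bar\partial G\|_{L^1(R)}$. We can therefore fix $s_1$, independently of $\tau$ and $\varphi$, such that $|T|\le M/4$.

The function $G-T$ is holomorphic in $R$, continuous on $\bar R$ and of order $O(e^{\tau|\zeta|})$. It is bounded on $\partial R$ and on $[s_1,\infty)$. The upper and the lower half of $R$ each lie in a quadrant, so the Phragm\'en--Lindel\"of principle shows that $G-T$ is bounded in $R$. The maximum principle for bounded holomorphic functions now gives $|G-T|\le B+M/4$ in $R$. Hence $|G|\le B+M/2$, and taking the supremum over $\varphi$ and real $s$ yields $M\le2B$. This means
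\[
\|z(s)\|_H\le2Be^{-\tau(\psi(s)-\psi(s_1))}\quad\text{for }s>s_1 .
\]
Since $\psi$ is strictly increasing on $[2,\infty)$, the assertion follows for $\tau\to\infty$.
\end{proof}

A function is called \emph{flat} at $x_0$ if it is $O(|x-x_0|^k)$ for every $k$.

\begin{theorem}\label{ucp}
\begin{enumerate}[(i)]
\item Let $x_0$ belong to a face. If the restriction of $\pb-\pb(x_0)$ to $\G$ is flat at $x_0$, then it vanishes near $x_0$.
\item Let $n=2$, let $x_0\in\G$ be arbitrary, and let $\theta$ be one of the two directions in which $\G$ leaves $x_0$. On some interval $0<r<r_*$, the function $\pb(x_0+r\theta)-\pb(x_0)$ vanishes either identically or nowhere. It is analytic there, and
\begin{equation}\label{cauchy}
|\partial_r^k\,\pb(x_0+r\theta)|\le c\,k!\,(2/r)^k\quad\text{for all }k\ge0 .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We choose $a_1=0$ and $a_0=\ub(x_0)-\partial_\nn\ell$, which is zero for $n=3$. Then $v=\Phi(\pb)-\Phi(\pb(x_0))$, so $|v|\le|\gamma U_2|/\nu$. Hence Lemma~\ref{PL} applies to the function $z$ of Lemma~\ref{ext}.

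(ii) Let $E\subset\partial\Theta=\{0,\omega\}$ be the set of endpoints at which $U_2=O(e^{-ks})$ for every $k$. We put $a_0=\ub(x_0)$ on $\partial\Theta$ and $a_1=0$ on $E$. At an endpoint outside $E$, the function $U_2$ tends to zero and, by Lemma~\ref{expansion}, has a fixed sign for large $s$. As $\Phi$ is piecewise affine, we can choose $a_1\in\{0,-1/\nu\}$ at this endpoint such that $v=0$ there for large $s$. Thus
\[
\|v(s)\|_{L^2(\partial\Theta)}\le\nu^{-1}\|z(s)\|_{L^2(E)}
\]
for large $s$. Lemma~\ref{PL}, applied to the restriction of $z$ to $E$, shows that $U_2$ vanishes on $E$ for large $s$. This proves the alternative. It also shows that $v(s)=0$ for large $s$. By \eqref{dbar}, $z$ is then holomorphic and bounded in some $R(s_1)$. For small $r$, the function $r'\mapsto z(-\log r')$ is therefore holomorphic and uniformly bounded on the disc $|r'-r|<r/2$, and Cauchy's estimate gives \eqref{cauchy}.
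\end{proof}

\section{Auxiliary estimates for the level sets of the adjoint state}
In this section Assumption~\ref{ass} is in force and both problems are treated together. For (D) we put $\Sigma=\O$ and $m=n$. For (P), $\Sigma$ is a face and $m=n-1$. We fix $\kappa\in\R$ and $x_0\in\Sigma$, and we define on $\Sigma$
\[
w=\pb-\kappa,\qquad v=\Phi(\pb)-\Phi(\kappa),\qquad\text{so that }|v|\le|w|/\nu .
\]
We return to Cartesian coordinates. For (D) let $U=(\yb,\pb)$. For (P) we choose coordinates in which $\O$ is given by $x_n>0$ near $x_0$, and we let $U$ be the even extension of $(\yb+\Phi(\kappa)x_n,\pb)$. In a full neighborhood of $x_0$ the optimality system then takes the form
\begin{equation}\label{cart}
\Delta U=F(x,U)-(\hat v,0).
\end{equation}
Here $\hat v$ is the measure $v\,dx$ for (D), and $2v$ times the surface measure on $\Sigma$ for (P). The function $F$ and each of its derivatives with respect to $U$ and $x'=(x_1,\dots,x_m)$ are bounded for $x$ near $x_0$ and bounded $U$.

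Let $r_0\in(0,1)$ be small. For $x\in\Sigma$ with $|x-x_0|<r_0$ we write
\[
r_k=2^{-k}r_0,\qquad B_k=\{\xi\in\R^n:|\xi-x|<r_k\},\qquad \mu_k=\mu_k(x)=\sup_{\Sigma\cap B_k}|w| .
\]
The constants below are independent of $x$ and $k$. They may depend on the integer $N$.

\begin{lemma}\label{approx}
If $r_0$ is small enough, then for all $N\ge0$ and $k\ge2$ there is a vector-valued polynomial $P$ on $\R^m$ of degree at most $N$ such that
\[
\sup_{\Sigma\cap B_k}|U-P|\le c\,r_k^{N+1}\Bigl(1+\sum_{j=0}^kr_j^{-N}\mu_j\Bigr).
\]
\end{lemma}
\begin{proof}
On $B_j$ we solve
\[
\Delta Z_j=F(\cdot,U)-F(\cdot,U-Z_j)-(\hat v,0),\qquad Z_j=0\text{ on }\partial B_j .
\]
The Green function of the unit ball has uniformly bounded integrals over the ball and over a hyperplane through the center. By scaling, the Green potential of $\hat v$ in $B_j$ is bounded by $cr_j\mu_j$, and the Green operator has norm at most $cr_j^2$ on $L^\infty(B_j)$. For small $r_0$ the contraction principle yields a continuous solution with $|Z_j|\le cr_j\mu_j$. By \eqref{cart}, the function $A_j=U-Z_j$ satisfies $\Delta A_j=F(\cdot,A_j)$ in $B_j$.

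We rescale $B_j$ to the unit ball and alternate between the interior gradient estimate for the Poisson equation and differentiation with respect to $x'$. This gives $|\partial_{x'}^\beta A_j|\le c_\beta r_j^{-|\beta|}$ on the concentric ball of radius $3r_j/4$. The difference $D_j=A_{j+1}-A_j$ is bounded by $cr_j\mu_j$ on $B_{j+1}$ and solves the linear system
\[
\Delta D_j=\Bigl(\int_0^1F_U(\cdot,A_j+\tau D_j)\,d\tau\Bigr)D_j .
\]
On the ball of radius $3r_{j+1}/4$, the derivatives $\partial_{x'}^\beta$ of the coefficient are bounded by $c_\beta r_j^{-|\beta|}$. The same procedure therefore gives
\[
|\partial_{x'}^\beta D_j|\le c_\beta\,r_j^{1-|\beta|}\mu_j\quad\text{on }B_{j+2}.
\]
On $B_k$ we have $U=A_0+\sum_{j=0}^{k-2}D_j+Z_{k-1}$. Let $P$ be the Taylor polynomial of degree $N$ at $x$, in the variables $x'$, of $A_0+\sum_{j=0}^{k-2}D_j$. Taylor's formula and the bound $|Z_{k-1}|\le cr_k^{N+1}r_{k-1}^{-N}\mu_{k-1}$ prove the assertion.
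\end{proof}

\begin{lemma}\label{flat}
If $w$ is flat at $x_0$, then $w=0$ in a neighborhood of $x_0$ in $\Sigma$.
\end{lemma}
\begin{proof}
For (P) this is Theorem~\ref{ucp}(i). Consider (D) and take $x=x_0$. The sum in Lemma~\ref{approx} is bounded, so there are polynomials $P_k$ of degree at most $N$ with $|U-P_k|\le cr_k^{N+1}$ on $B_k$. The coefficients of degree $i$ of $P_{k+1}-P_k$ at $x_0$ are $O(r_k^{N+1-i})$. Hence $P_k$ converges to a polynomial $P$ with $U-P=O(|x-x_0|^{N+1})$. As $N$ is arbitrary, $U$ has a formal Taylor series $(\hat y,\kappa)$ at $x_0$. We test \eqref{cart} with functions $\varphi((x-x_0)/r)$ and compare powers of $r$. Since $v$ is flat, this gives the identities of formal power series
\begin{equation}\label{formal}
\Delta\hat y=d(x,\hat y)-\Phi(\kappa),\qquad G(x,\hat y)=0,\quad\text{where }G(x,y)=\kappa\,d_y(x,y)-y+y_d(x).
\end{equation}

If the analytic function $G$ vanishes identically, then \eqref{adjoint} gives $|\Delta w|\le c|w|$, and we put $Z=w$. Otherwise the equation $G(x,y(x))=0$ has only finitely many formal solutions with $y(x_0)=\yb(x_0)$, because they give distinct prime factors $y-y(x)$ of $G$ in the ring of formal power series. By Artin's theorem \cite{Art}, every formal solution of an analytic equation agrees to any prescribed order with a convergent solution. Hence $\hat y$ converges. By \eqref{formal}, the pair $(\hat y,\kappa)$ solves the same Lipschitz continuous system as $(\yb,\pb)$ near $x_0$, and we put $Z=(\yb-\hat y,w)$.

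In both cases $Z$ is flat at $x_0$ and satisfies $|\Delta Z|\le c|Z|$. By Aronszajn's theorem \cite{Aro}, which includes vector-valued functions, such a function vanishes near $x_0$.
\end{proof}

In the remaining lemmas of this section we assume that $w$ is not flat at $x_0$, and we fix $N$ such that the sequence $r_k^{-N}\mu_k(x_0)$ is unbounded. We first show that $w$ is close to a polynomial, relative to its own size, at all nearby points and all small scales.

\begin{lemma}\label{relative}
There are $k_0$ and a neighborhood $O_0$ of $x_0$ in $\Sigma$ such that for all $x\in O_0$ and $k\ge k_0$
\[
\mu_k\ge c\,r_k^{N+1/2}\qquad\text{and}\qquad\sup_{\Sigma\cap B_k}|w-P_k|\le c\,r_k^{1/2}\mu_k
\]
with polynomials $P_k$ of degree at most $N$ that depend on $x$.
\end{lemma}
\begin{proof}
Let $q_k=r_k^{-N-1/2}\mu_k$ and $Q_k=\max(1,q_0,\dots,q_k)$. Since $\sum_jr_j^{1/2}<\infty$, Lemma~\ref{approx} provides polynomials with
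\begin{equation}\label{Qerr}
\sup_{\Sigma\cap B_k}|w-P_k|\le c\,r_k^{N+1}Q_k .
\end{equation}
It is therefore enough to prove $q_k\ge cQ_k$. We call $k$ good if $q_k\ge Q_k/2$. For such $k$ the right hand side of \eqref{Qerr} is at most $cr_k^{1/2}\mu_k$. Equivalence of norms on polynomials gives a constant $c_N>0$ with
\[
\sup_{\Sigma\cap B_{k+L}}|P_k|\ge c_N2^{-LN}\sup_{\Sigma\cap B_k}|P_k|\quad\text{for all }L\ge0 .
\]
We fix $L$ with $c_N2^{L/2}\ge8$. If $k$ is good and exceeds a threshold independent of $x$, we obtain $\mu_{k+L}\ge\frac12c_N2^{-LN}\mu_k$. Thus $q_{k+L}\ge4q_k>Q_k$, and there is an index $k'\in(k,k+L]$ with $q_{k'}=Q_{k'}$. This index is good, and for $k\le j\le k'$ the monotonicity of $\mu_j$ gives
\[
q_j\ge2^{-L(N+1/2)}q_{k'}\ge2^{-L(N+1/2)}Q_j .
\]
By induction this bound holds for all $j\ge k$. It remains to find one large good index. The sequence $q_k(x_0)$ is unbounded, so $q_{k_0}(x_0)=Q_{k_0}(x_0)$ for some $k_0$ above the threshold. Each $\mu_j$ is continuous in $x$. Hence $k_0$ is good for all $x$ near $x_0$.
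\end{proof}

\begin{lemma}\label{cone}
There are a finite set $\mathcal E$ of unit vectors in $\R^m$ and numbers $\eta>0$, $k_1$ and $L_0$ with the following property. For each $x\in O_0$ there is an $e(x)\in\mathcal E$ such that, for all $k\ge k_1$ with at most $L_0$ exceptions,
\begin{equation}\label{conebound}
|w(x+\xi)|\ge c|\xi|^{N+1/2}\quad\text{if }\xi\in\R^m,\ \ r_{k+1}<|\xi|\le r_k,\ \ \dist(\xi,\R e(x))\le\eta|\xi| .
\end{equation}
\end{lemma}
\begin{proof}
For a homogeneous polynomial $H$, let $\|H\|$ be the maximum of $|H|$ on the unit sphere. We choose a finite set $\mathcal E$ of unit vectors on which no nonzero homogeneous polynomial of degree at most $N(N+1)/2$ vanishes identically. Applying this to products and using compactness, we find $c_0>0$ with the following property. For any nonzero homogeneous polynomials $H_j$ of distinct degrees $j\le N$ there is an $e\in\mathcal E$ with
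\begin{equation}\label{direction}
|H_j(e)|\ge c_0\|H_j\|\quad\text{for all }j.
\end{equation}
The number $\eta\in(0,1/2)$ will be chosen depending only on $N$ and $m$.

We decompose $P_k(x+\xi)=\sum_{j=0}^NP_k^j(\xi)$ into homogeneous parts and put $M_k=\max_jr_k^j\|P_k^j\|$. By Lemma~\ref{relative} and equivalence of norms, $M_k$ is comparable to $\mu_k$ for large $k$, and
\begin{equation}\label{steps}
\sup_{\Sigma\cap B_k}|w-P_k|\le\varepsilon_kM_k,\qquad r_k^j\|P_{k+1}^j-P_k^j\|\le\varepsilon_kM_k,\qquad\varepsilon_k=cr_k^{1/2}.
\end{equation}
We take $k_1\ge k_0$ so large that this holds for $k\ge k_1$ and that $\varepsilon:=\sum_{k\ge k_1}\varepsilon_k\le\eta^2/4$. A degree $j$ is called relevant at level $k\ge k_1$ if $r_k^j\|P_k^j\|\ge\eta M_k$. At each level at least one degree is relevant.

\emph{Step 1: relevant parts hardly change.} Let $j$ be relevant at the levels $k'<k''$, and put $M=\max_{k'\le k\le k''}r_k^{-j}M_k$. Let $k'\le k\le k''$. We sum the second estimate in \eqref{steps} for the degree $i$ from $k'$ to $k$ if $i\ge j$, and from $k$ to $k''$ if $i<j$. In both cases the levels $l$ that occur satisfy $r_k^{i-j}\le r_l^{i-j}$. We obtain
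\[
r_k^{i-j}\|P_k^i\|\le\max\bigl(r_{k'}^{-j}M_{k'},\,r_{k''}^{-j}M_{k''}\bigr)+\varepsilon M
\le\eta^{-1}\max\bigl(\|P_{k'}^j\|,\|P_{k''}^j\|\bigr)+\varepsilon M .
\]
The maximum of the left hand side over $i$ and $k$ is $M$, so the last term can be absorbed. Using \eqref{steps} once more gives
\[
\|P_{k''}^j-P_{k'}^j\|\le\varepsilon M\le\frac\eta2\max\bigl(\|P_{k'}^j\|,\|P_{k''}^j\|\bigr).
\]
For each degree $j$ that is relevant at some level, let $H_j$ be $P_k^j$ at the first such level. We conclude that
\begin{equation}\label{frozen}
\|P_k^j-H_j\|\le\eta\|H_j\|\quad\text{whenever $j$ is relevant at level $k$.}
\end{equation}
We choose $e(x)$ according to \eqref{direction}.

\emph{Step 2: exceptional levels.} A level $k$ is exceptional if two degrees $i<j$ are relevant there. By \eqref{frozen} this implies
\[
\eta/3\le r_k^{j-i}\,\|H_j\|/\|H_i\|\le3/\eta .
\]
For each pair $(i,j)$ this leaves at most $1+2\log_2(3/\eta)$ values of $k$. Hence the number of exceptional levels has a bound $L_0$ independent of $x$.

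\emph{Step 3: the other levels.} If $j$ is the only relevant degree at level $k$, then $M_k\le2r_k^j\|H_j\|$, and \eqref{steps} and \eqref{frozen} give
\[
|w(x+\xi)-H_j(\xi)|\le(2N+3)\eta\,r_k^j\|H_j\|\quad\text{for }|\xi|\le r_k .
\]
For $\xi$ as in \eqref{conebound}, it follows from \eqref{direction} that $|H_j(\xi)|\ge2^{-N}(c_0-c_1\eta)r_k^j\|H_j\|$, where $c_1$ depends only on $N$ and $m$. If $\eta$ is small enough, we arrive at $|w(x+\xi)|\ge cr_k^j\|H_j\|\ge c\mu_k$. Lemma~\ref{relative} now yields \eqref{conebound}.
\end{proof}

\begin{lemma}\label{cover}
There is a neighborhood $O_1$ of $x_0$ in $\Sigma$ such that for every $h\in(0,1)$ the set $\{x\in O_1:|w(x)|\le h^{N+1}\}$ can be covered by $ch^{1-m}$ balls of radius $h$. The zero set of $w$ in $O_1$ is countably $(m-1)$-rectifiable.
\end{lemma}
\begin{proof}
Let $O_1\subset O_0$ be a ball around $x_0$ of diameter less than $r_{k_1}$. It suffices to consider small $h$. Let $T$ be a maximal subset of $\{x\in O_1:|w(x)|\le h^{N+1}\}$ whose points have mutual distances at least $h$. We have to show $\#T\le ch^{1-m}$.

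Fix $e\in\mathcal E$ and cover $O_1$ by $ch^{1-m}$ cylinders parallel to $e$ whose cross sections have diameter at most $\eta h$. Let $T'$ be the set of points $x\in T$ with $e(x)=e$ that lie in one given cylinder. If $x$ and $x+\xi$ are distinct points of $T'$, then $|\xi|\ge h$ and $\dist(\xi,\R e)\le\eta|\xi|$. Moreover, $|w(x+\xi)|\le h^{1/2}|\xi|^{N+1/2}$. For small $h$ this violates the inequality in \eqref{conebound}, so the level $k$ with $r_{k+1}<|\xi|\le r_k$ is exceptional for $x$. Thus the distances from any point of $T'$ to the others lie in at most $L_0$ dyadic intervals. Lemma~\ref{count} gives $\#T'\le c$. Summing over the cylinders and over $\mathcal E$ proves the first assertion.

By Lemma~\ref{cone}, each zero $x\in O_1$ is the vertex of a double cone around $\R e(x)$ which contains no other zero close to $x$. A set with this property is contained in countably many Lipschitz graphs, see \cite[Lemma 15.13]{Ma}.
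\end{proof}

\section{Main results}
We begin with the boundary control problem in a polygon. No condition on the interior angles is imposed, and the control may touch the bounds at the corners.

\begin{theorem}\label{main1}
Let $n=2$, let (A1), (A2) and (A3$'$) hold, and let $\ub$ be a stationary control of (P). Then there is a finite set $\mathcal S\subset\G$, containing the corners, such that on each component of $\G\setminus\mathcal S$
\[
\ub\equiv u_a\qquad\text{or}\qquad\ub\equiv u_b\qquad\text{or}\qquad u_a<\ub<u_b .
\]
Each of the functions $\pb+\nu u_a$ and $\pb+\nu u_b$ vanishes identically or nowhere on such a component. The functions $\ub$ and $\pb|_\G$ are analytic on $\G\setminus\mathcal S$, and their derivatives with respect to arc length satisfy
\[
|\ub^{(k)}(x)|+|\pb^{(k)}(x)|\le c\,k!\,2^k\dist(x,\mathcal S)^{-k}\quad\text{for all }k\ge0 .
\]
\end{theorem}
\begin{proof}
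For $x_0\in\G$ we choose an open arc of $\G$ which consists of $x_0$ and two straight open segments on which Theorem~\ref{ucp}(ii) holds. If $\pb+\nu u_a$ is nonzero at $x_0$, we shorten the arc so that this function has no zero on it, and we do the same for $\pb+\nu u_b$. Then both functions vanish identically or nowhere on each of the two segments. Finitely many of the arcs cover $\G$. Let $\mathcal S$ consist of their centers $x_0$ and their endpoints. Each component of $\G\setminus\mathcal S$ is contained in one of the segments. By \eqref{proj}, one of the three alternatives holds there, and $\ub$ is an affine function of $\pb$. The derivative bounds follow from \eqref{cauchy}.
\end{proof}

The second theorem covers distributed control in every dimension and boundary control on faces. As before, $\Sigma=\O$ and $m=n$ for (D), while $\Sigma$ is a face and $m=n-1$ for (P).

\begin{theorem}\label{main2}
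Let Assumption~\ref{ass} hold, let $\ub$ be a stationary control of (P) or (D), and let $\kappa\in\R$. Then either $\pb\equiv\kappa$ on $\Sigma$, or the following statements are true.
\begin{enumerate}[(i)]
\item The set $\{x\in\Sigma:\pb(x)=\kappa\}$ is countably $(m-1)$-rectifiable and has locally finite $(m-1)$-dimensional Hausdorff measure in $\Sigma$.
\item For every compact set $\Sigma'\subset\Sigma$ there are $c$ and $N\ge1$ such that, for all $h\in(0,1)$, the set $\{x\in\Sigma':|\pb(x)-\kappa|\le h^N\}$ can be covered by $ch^{1-m}$ balls of radius $h$. In particular,
\begin{equation}\label{sublevel}
\meas\{x\in\Sigma':|\pb(x)-\kappa|\le\varepsilon\}\le c\,\varepsilon^{1/N}\quad\text{for }0<\varepsilon<1 .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
The set of points of $\Sigma$ at which $w=\pb-\kappa$ is flat is open by Lemma~\ref{flat}. Its complement is open by the lower bound in Lemma~\ref{relative}. Since $\Sigma$ is connected, either $w\equiv0$ or $w$ is nowhere flat. In the second case Lemma~\ref{cover} applies at every point. A finite covering of $\Sigma'$ gives (ii), and (i) follows from (ii) and the same lemma.
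\end{proof}

We can now verify the two assumptions from the introduction. To be independent of a particular mesh, we denote by $K_1(h)$ the union of all connected subsets of $\G$ for (P), or of $\bar\O$ for (D), that have diameter at most $h$ and contain both active and inactive points. It contains the set $K_1$ of every mesh whose elements have diameter at most $h$. For this set, $\meas$ denotes the outer measure.

\begin{theorem}\label{main3}
Let Assumption~\ref{ass} hold, let $\ub$ be a stationary control, and let $h\in(0,1)$.
\begin{enumerate}[(i)]
\item For (P) with $n=2$ we have $\meas K_1(h)\le ch$. Here (A3$'$) may replace (A3).
\item For (D) with $u_a\ne0$ and $u_b\ne0$ we have $\meas K_1(h)\le ch$.
\item In all cases, $\meas(K_1(h)\cap\Sigma')\le ch$ for every compact $\Sigma'\subset\Sigma$, with $c$ depending on $\Sigma'$.
\item For (P), strict complementarity \eqref{strict} holds unless $\pb\equiv-\nu u_a$ or $\pb\equiv-\nu u_b$ on a whole face. For (D), it holds unless $\ub\equiv0$ and $\yb=y_d$.
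\end{enumerate}
\end{theorem}
\begin{proof}
(i) A connected subset of $\G$ with active and inactive points meets the finite set $\mathcal S$ of Theorem~\ref{main1}.

(ii) By the intermediate value theorem, a connected set with active and inactive points meets $\mathcal Z=\{\pb=-\nu u_a\}\cup\{\pb=-\nu u_b\}$. Since $\pb$ is continuous on $\bar\O$ and vanishes on $\G$, the set $\mathcal Z$ is a compact subset of $\O$. By Theorem~\ref{main2} it is covered by $ch^{1-n}$ balls of radius $h$. The concentric balls of radius $2h$ cover $K_1(h)$.

(iii) For small $h$, the connected sets in question that meet $\Sigma'$ lie in a fixed compact subset of $\Sigma$. If $\pb$ is constant on $\Sigma$, there are no such sets. Otherwise we argue as in (ii).

(iv) We apply \eqref{sublevel} with $\kappa=-\nu u_a$ and $\kappa=-\nu u_b$. For (P), the faces cover $\G$ up to a null set. For (D), a constant adjoint state is zero. The exceptional case then means that one of the bounds is zero, so \eqref{proj} gives $\ub\equiv0$, and \eqref{adjoint} gives $\yb=y_d$.
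\end{proof}

For analytic data, the structural assumption can thus be deleted from the error estimates that use it in the settings of (i) and (ii). We record this for the result of Pfefferer and Krumbiegel, with the numbering of the arXiv version of \cite{PK}.

\begin{corollary}
Let $n=2$, and let (A1), (A2), (A3$'$) and \cite[Assumption 2.1]{PK} hold. Let $\ub$ be a local solution of (P) that satisfies the second order sufficient condition of \cite[Theorem 2.7]{PK}. Consider piecewise constant controls and piecewise linear states on the graded meshes of \cite[Section 3]{PK}, where the grading parameter at a corner with angle $\omega$ is at most $1$ and lies in $(1/2,\,1/4+\pi/(2\omega))$. Then the associated discrete states $\yb_h$ and adjoint states $\pb_h$ satisfy, for small $h$,
\[
\|\yb-\yb_h\|_{L^2(\O)}+\|\pb-\pb_h\|_{L^2(\G)}+\|\ub-\Phi(\pb_h)\|_{L^2(\G)}\le ch^2|\ln h|^{3/2}.
\]
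\end{corollary}
\begin{proof}
This is the conclusion of \cite[Theorem 5.1]{PK}. Its only further hypothesis is \eqref{struct}, which holds by Theorem~\ref{main3}(i).
\end{proof}

In the same way, Theorem~\ref{main3}(iv) supplies the strict complementarity part of \cite[Assumption 2.6]{CM} for (P) and (D), outside the stated exceptional cases.

\begin{remark}
The proof of Theorem~\ref{main2} uses only the Lipschitz continuity of $\Phi$. The proof of Theorem~\ref{ucp}(ii) uses in addition that $\Phi$ is piecewise affine. Both theorems therefore remain valid if a positive multiple of the $L^1$-norm of the control is added to the cost functional.
\end{remark}

\begin{remark}
We have not proved \eqref{struct} up to the edges of a polyhedron for (P), or up to the boundary for (D) when one of the bounds is zero. In these two cases only Theorem~\ref{main3}(iii) and (iv) are asserted. The constants, including the number of switching points, depend on the stationary control.
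\end{remark}

\section{Examples}
We give two examples for (P) with $\O=(0,\pi)^2$, $d(x,y)=y$, $\nu=1$, $u_a=0$ and $u_b=1$. In both of them we prescribe a smooth function $\pb$ with $-1<\pb\le0$ and $\partial_\nn\pb=0$. We then put $\ub=-\pb|_\G$, denote the corresponding state by $\yb$, and define
\[
y_d=\yb+\Delta\pb-\pb .
\]
The optimality system holds by construction. Since the problem is strictly convex, $\ub$ is its unique solution.

First let $k\ge1$ and $\pb=-\frac12\cos^{2k}x_1=-\sum_{j=0}^kc_j\cos(2jx_1)$. With $\beta_j=(1+4j^2)^{1/2}$ the state is
\[
\yb=\frac{\cosh(x_1-\pi/2)}{2\sinh(\pi/2)}+\sum_{j=0}^kc_j\cos(2jx_1)\,\frac{\cosh(\beta_j(x_2-\pi/2))}{\beta_j\sinh(\beta_j\pi/2)} .
\]
Thus $y_d$ is an entire function, and the optimal control touches the lower bound at $(\pi/2,0)$ to order $2k$. Analytic data therefore do not imply transversality, and the exponent $N$ in \eqref{sublevel} cannot be chosen independently of the data.

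Now let $\mathcal C\subset(1,2)$ be a compact, nowhere dense set of positive measure. We choose $\phi\in C_c^\infty(0,\pi)$ with $0\le\phi<1$ whose zero set in $[1,2]$ is $\mathcal C$. Let $\chi:[0,\pi]\to[0,1]$ be smooth, equal to $1$ near $0$ and equal to $0$ near $\pi$, and put $\pb=-\phi(x_1)\chi(x_2)$. Separation of variables shows that $\yb$, and hence $y_d$, belongs to $C^\infty(\bar\O)$. Every point of $\mathcal C\times\{0\}$ is active and is a limit of inactive points. Consequently $\meas(K_1)\ge\meas(\mathcal C)$ for every mesh, and \eqref{strict} fails although $\pb$ is not constant on the lower side. Analyticity in Theorems~\ref{main1}--\ref{main3} can thus not be replaced by infinite differentiability.

\appendix
\section{Appendix}
The first lemma is an asymptotic expansion in the manner of Kondrat'ev \cite{Ko}, adapted to the nonsmooth boundary condition. We use the notation of Section 2.

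\begin{lemma}\label{expansion}
Let $n=2$ and $\theta\in\{0,\omega\}$. Then either $U_2(s,\theta)=O(e^{-ks})$ for every $k$, or $U_2(s,\theta)\ne0$ for all large $s$.
\end{lemma}
\begin{proof}
By an exponential sum we mean a finite sum of terms $e^{-\beta s}s^la(\theta)$ with $\beta>0$, $l\in\mathbb N_0$ and bounded real coefficients $a$. We claim that for every $M$ there is an exponential sum $E=(E_1,E_2)$ with continuous coefficients such that
\begin{equation}\label{expM}
U=E+O(e^{-Ms})\quad\text{uniformly on }[0,\omega].
\end{equation}
By \eqref{decay} this is true for $M=\alpha$ with $E=0$. We assume it for some $M$ and prove it for $M+1/2$.

By Taylor's formula, $e^{-2s}F(e^{-s},\cdot,U)$ is an exponential sum up to $O(e^{-(M+1)s})$. At each endpoint, $E_2$ is identically zero or has a fixed sign for large $s$, and it tends to zero. Since $\Phi$ is piecewise affine, $e^{-s}\Phi(\pb(x_0)+E_2)$ is an exponential sum there for large $s$. It differs from $e^{-s}g$ by $O(e^{-(M+1)s})$. We expand $U$ in the functions $\cos(\lambda_j\theta)$ with $\lambda_j=j\pi/\omega$. By \eqref{cyl}, the coefficients $U^j$ satisfy
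\[
(U^j)''-\lambda_j^2U^j=\sum_{\beta,l}c_{j\beta l}\,e^{-\beta s}s^l+\rho_j(s),\qquad|c_{j\beta l}|\le c,\quad|\rho_j(s)|\le ce^{-(M+1)s},
\]
for $s\ge s_0$. The sum runs over a finite set of pairs with $\beta\le M+1$, and this set, $s_0$ and $c$ do not depend on $j$.

For the finitely many $j$ with $\lambda_j\le M+2$, variation of constants and $U^j\to0$ show that $U^j$ is an exponential sum up to $O(e^{-(M+1/2)s})$. For $\lambda_j>M+2$, the equation without $\rho_j$ has a solution $E^j$ that is an exponential sum with the same exponents, no higher powers of $s$, and coefficients of order $\lambda_j^{-2}$. The difference $U^j-E^j$ is bounded uniformly in $j$, and the comparison principle gives
\[
|U^j(s)-E^j(s)|\le c\lambda_j^{-2}e^{-(M+1)s}+ce^{-\lambda_j(s-s_0)} .
\]
For $s\ge s_0+1$ the sum of these bounds over $j$ is $O(e^{-(M+1)s})$, and the cosine series converges absolutely and uniformly. This proves \eqref{expM} for $M+1/2$.

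If $U_2(\cdot,\theta)$ is not $O(e^{-ks})$ for some $k$, we use \eqref{expM} with $M=k+1$. Then $E_2(\cdot,\theta)$ contains a nonzero term with $\beta\le k$. Its leading term dominates all other terms and the remainder, so $U_2(s,\theta)\ne0$ for large $s$.
\end{proof}

\begin{lemma}\label{count}
Let $T\subset\R^m$ be finite, and let $r_k=2^{-k}r_0$. Suppose that for every $x\in T$ the distances from $x$ to the other points of $T$ lie in at most $L$ of the intervals $(r_{k+1},r_k]$. Then $\#T\le C_m^L$, where $C_m$ depends only on $m$.
\end{lemma}
\begin{proof}
We use induction on $L$. For $L=0$ the set has at most one point. Let $L\ge1$, and let $T$ have diameter $\delta>0$. We split $T$ into at most $C_m$ parts of diameter at most $\delta/4$. Every $x\in T$ has distance at least $\delta/2$ from some point of $T$. The interval that contains this distance contains no number less than or equal to $\delta/4$. Hence each part satisfies the hypothesis with $L-1$.
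\end{proof}

\end{document}
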